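# THE EXACT ADAPTIVE DETECTION BOUNDARY FOR MODEL SPECIFICATION OF DIFFUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

We determine how small a departure from a parametric diffusion model can be detected from observations taken at a fixed time interval. Departures are measured by a weighted $L_2$-distance between transition densities, and the alternatives are diffusions of unknown Sobolev smoothness $s>2$. Although the transition density is bivariate, the detection boundary has the univariate order $(\sqrt{\log\log n}/n)^{2s/(4s+1)}$. We obtain its exact constant. A single test with vanishing size is uniformly consistent above the boundary, and no test has uniformly nontrivial power below it. The results cover composite null hypotheses, unbounded state spaces, and alternatives having the same stationary density as the null model.

**1. Introduction.** Suppose that a stationary solution of

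$$dX(t)=\mu(X(t))\,dt+\sigma(X(t))\,dB(t) \tag{1.1}$$

on an open interval $\mathcal X$ is recorded as $X_t=X(t\Delta)$, $t=1,\dots,n+1$, with $\Delta>0$ fixed. We wish to test whether $(\mu,\sigma)$ belongs to a parametric family $\{(\mu_\theta,\sigma_\theta):\theta\in\Theta\}$.

Aït-Sahalia [1] compared a kernel estimator of the stationary density with its parametric counterpart, and Gao and King [11] constructed an adaptive test of this kind. Such tests cannot separate diffusions with a common stationary law. Tests aimed at the transition law were developed by Hong and Li [13], Chen, Gao and Tang [7], and Aït-Sahalia, Fan and Peng [2].

Our starting point is [7]. There, a Studentized $L_2$-distance between transition densities is maximized over a fixed number of bandwidths, and the resulting test is shown to have the correct asymptotic size and to be consistent against a fixed alternative. Power functions of related statistics are computed in [2]. Kristensen [16] showed that transition-based tests can lack power against local features of the coefficients. These results do not identify the smallest departure that can be detected uniformly over a class of diffusions.

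In Gaussian white noise the corresponding question is well understood. The separation rate is due to Ingster, the sharp constant to Ermakov [9], and the $\log\log n$ cost of adaptation to Spokoiny [19]. For sharp adaptation see Ingster and Suslina [14, Chapter 7] and Ji and Nussbaum [15]. Sharp adaptive tests are also known for the drift of a continuously observed diffusion [6] and for constancy of volatility [5]. For reflected diffusions with $\Delta$ fixed, Gobet, Hoffmann and Reiß [12] found the minimax estimation rates and Wang [20] proved local asymptotic normality. To our knowledge, neither the rate nor the constant was known for the problem of [7].

This paper replaces the consistency theorem of [7] by an exact detection boundary. For unrestricted bivariate densities of smoothness $s$ the testing rate is $n^{-s/(2s+1)}$. For diffusions we obtain the larger exponent $2s/(4s+1)$. The reason is that a departure which escapes some simple preliminary tests is, to first order, generated by two univariate functions. One perturbs the stationary density and the other the scale function. Our weights and least favorable priors are matrix-valued versions of those in [9, 14]. The main work lies in the reduction to two univariate functions and in realizing the priors by diffusions.

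Section 2 states the hypotheses and defines the boundary. The test is formulated in Section 3, and the main results are given in Section 4. Section 5 treats two special cases and Section 6 concludes. All proofs are in the Appendix.

## 2. The hypotheses and the detection boundary.

Let $f$ be the stationary density and $k=\sigma^2f/2$. The generator $Lu=f^{-1}(ku')'$ is self-adjoint in $L_2(f)$, and $1/k$ is the scale density. Write $p(y|x)$ for the transition density and $q(x,y)=f(x)p(y|x)$ for the joint density. A subscript $\theta$ refers to the null law $P_\theta$.

Let $\omega\ge0$ be a weight with compact support $S\subset J_0^2$, where $J_0\subset\operatorname{int}J$ and $J_0,J\subset\mathcal X$ are compact intervals. We use the distance

$$d_\theta^2(P)=\iint\frac{\{p(y|x)-p_\theta(y|x)\}^2}{p_\theta(y|x)}\,f_\theta(x)\,\omega(x,y)\,dx\,dy. \tag{2.1}$$

This is the population version of the statistic in [7], Studentized under the null model.

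Let $\|u\|_{s,J}^2$ be the infimum of $(2\pi)^{-1}\int(1+\xi^2)^s|\hat v(\xi)|^2d\xi$ over all $v$ equal to $u$ on $J$. Fix $\gamma>0$. For $\mathbf s=(s_0,s_1)\in(2,\infty)^2$ and $M>0$, let $\mathcal D(\mathbf s,M)$ consist of the diffusions whose generator has spectral gap at least $\gamma$ and which satisfy, for some $\vartheta\in\Theta$,

$$\|\log(f/f_\vartheta)\|_{s_0,J}^2+\|\log(k/k_\vartheta)\|_{s_1-1,J}^2\le M^2. \tag{2.2}$$

Thus $s_0$ is the smoothness of the stationary density and $s_1$ that of the scale function. No smoothness bound is imposed outside $J$. Put $s=\min(s_0,s_1)$, and call $\mathcal C=\{i\in\{0,1\}:s_i=s\}$ the set of active coordinates.

Let $A_\theta(x,y)=\partial_x\log p_\theta(y|x)$. Suppose that $f_\theta$ is multiplied by $1+g$ and that the scale function is composed with $x\mapsto x+G(x)$, where $e=(g,G)^T$ is small and rapidly oscillating. We shall see that $p/p_\theta-1$ is then approximately

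$$\Lambda_e(x,y)=g(y)+G(y)A_\theta(y,x)+G(x)A_\theta(x,y). \tag{2.3}$$

The Fisher information and the squared distance are approximately $\int e^T\mathcal I_\theta e$ and $\int e^TW_\theta e$, where

$$\mathcal I_\theta(z)=f_\theta(z)\operatorname{diag}\Big(1,\ 2\int A_\theta^2(z,y)p_\theta(y|z)\,dy\Big),$$

$$W_\theta(z)=\int\begin{pmatrix}1&A_\theta(z,x)\\A_\theta(z,x)&A_\theta^2(z,x)\end{pmatrix}(\omega q_\theta)(x,z)\,dx+\operatorname{diag}\Big(0,\int(\omega q_\theta A_\theta^2)(z,y)\,dy\Big).$$

From now on these matrices are restricted to the coordinates in $\mathcal C$. With $(\cdot)_+$ the positive part of a symmetric matrix, define for $\varepsilon\ge0$

$$a^\varepsilon(z,\xi)=\Big(\mathcal I_\theta^{-1/2}(z)\{W_\theta(z)+(\varepsilon-|\xi|^{2s})\mathrm{Id}\}\mathcal I_\theta^{-1/2}(z)\Big)_+,\qquad \kappa^\varepsilon=\frac1{2\pi}\int_{J_0}\int_{\mathbb R}\operatorname{tr}\{a^\varepsilon(z,\xi)^2\}\,d\xi\,dz.$$

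Write $a=a^0$ and $\kappa=\kappa^0$. The detection boundary $\rho_n=\rho_n(\theta,\mathbf s,M)$ is defined by

$$\rho_n^2=(4s+1)M^2h_n^{2s},\qquad h_n=\Big(\frac{\sqrt{\kappa\log\log n}}{2sM^2n}\Big)^{2/(4s+1)}. \tag{2.4}$$

For $\lambda>0$ we test $H_0:P\in\{P_\theta:\theta\in\Theta\}$ against

$$H_1:\ P\in\mathcal D_n(\mathbf s,M,\lambda)=\{P\in\mathcal D(\mathbf s,M):\ d_\theta(P)\ge\lambda\rho_n(\theta,\mathbf s,M)\text{ for all }\theta\in\Theta\}.$$

## 3. Formulation of test statistic.

A cutoff is a smooth, compactly supported function with values in $[0,1]$. Fix a cutoff $\chi$ supported in $\operatorname{int}J$ and equal to one near $J_0$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms of a matrix.

A *template* is a tuple $(\mathcal C,\varepsilon,m,\theta,s)$. Here $\mathcal C\subset\{0,1\}$ is nonempty, $\varepsilon>0$ and $s>2$ are rational, $\theta$ belongs to a fixed countable dense subset of $\Theta$, and $m\ge10$ is an integer large enough that $\chi=1$ on the intervals $I_\nu$ below. A template rejects $H_0$ if one of the following three steps does.

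STEP 1. Let $\hat F$ be the empirical distribution function of the pairs $(X_t,X_{t+1})$, and let $F$ and $F_\theta$ be the true and null distribution functions. In the spirit of [8], reject if

$$\min_\theta\|\hat F-F_\theta\|_\infty>n^{-1/2}\log^2n.$$

STEP 2. Let $u_0\equiv1$, and let $u_1,u_2,\dots$ be $\chi$ times the real orthonormal trigonometric basis of $L_2(J)$, ordered by frequency. Put $\mathcal B_0=\{0\}$ and $\mathcal B_j=\{2^{j-1},\dots,2^j-1\}$. Let $T_{jj'}$ be the inner product of the two averages of

$$V_t^{jj'}=\big(u_l(X_t)u_{l'}(X_{t+1})\big)_{l\in\mathcal B_j,\ l'\in\mathcal B_{j'}}$$

over $t\le n/3$ and over $t>2n/3$. Reject if $T_{jj'}>2^{(j+j')/2}n^{-1}\log^2n$ for some $j,j'$ with $n^{1/m}\le2^{\max(j,j')}\le n$.

STEP 3. Divide $J_0$ into $m$ equal cells with midpoints $z_\nu$, and extend each cell by $|J_0|/m^2$ on both sides to an interval $I_\nu$. Choose cutoffs $\chi_\nu$ supported in $I_\nu$ such that $\sum_\nu\chi_\nu^2\le1$, with equality on $J_0$. Let $\varphi_{\nu l}$, $l\ge1$, be $\chi_\nu$ times the real orthonormal trigonometric basis of $L_2(I_\nu)$. The frequencies are $\xi_l=2\pi\lfloor l/2\rfloor/|I_\nu|$.

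Let $\zeta_m$ be cutoffs on $\mathcal X$ that are eventually equal to one on every compact set. Put $\psi(x,y)=\zeta_m(y)A_\theta(x,y)$, and let $Z_t$ be the active coordinates of

$$\big(1,\ \psi(X_t,X_{t-1})+\psi(X_t,X_{t+1})\big)^T.$$

For a bandwidth $h$, form the vector and the block diagonal matrix

$$V_t=\big(\varphi_{\nu l}(X_t)\,\mathcal I_\theta^{-1/2}(z_\nu)Z_t\big)_{\nu,l},\qquad \mathbf B=\operatorname{diag}\big(a^\varepsilon(z_\nu,h\xi_l)\big)_{\nu,l},$$

using the indices with $\xi_l\ge n^{1/m}$ and $a^\varepsilon(z_\nu,h\xi_l)\ne0$. With $Y=n^{-1/2}\sum_{t=2}^nV_t$ and $\hat\Sigma=n^{-1}\sum_{t=2}^nV_tV_t^T$, set

$$T(h)=\frac{Y^T\mathbf BY-\operatorname{tr}(\mathbf B\hat\Sigma)}{\sqrt2\,\|\mathbf B\|_F\max(1,\|\hat\Sigma\|)}. \tag{3.1}$$

Reject if $T(h)>(1+1/m)\sqrt{2\log\log n}$ for some $h\in[n^{-0.24},n^{-2/m}]$ that is an integer power of $1+1/m$.

Now enumerate the templates. Let $K_n$ be the largest $K\le n$ for which the probability that one of the first $K$ templates rejects is at most $1/K$ under every $P_\theta$. The final test $\mathcal T_n$ rejects if one of the first $K_n$ templates does. It does not depend on $\mathbf s$, $M$ or $\gamma$.

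## 4. Main results.

We work under the following assumptions.

ASSUMPTION 1. All diffusions considered are stationary and do not leave $\mathcal X$. The function $\sigma$ is continuous and positive, and $\mu$ is locally integrable.

ASSUMPTION 2. (i) $\Theta$ is compact, and every $P_\theta$ has spectral gap at least $\gamma_0>\gamma$.

(ii) The functions $\log f_\theta$ and $\log\sigma_\theta$ and all their derivatives in $x$ are continuous in $(\theta,x)$. The density $p_\theta(y|x)$ is continuous in $(\theta,x,y)$.

(iii) $d_{\theta'}(P_\theta)>0$ whenever $\theta'\ne\theta$.

ASSUMPTION 3. The weight $\omega$ is bounded and is positive on some open set. The maps $x\mapsto\omega(x,\cdot)$ and $y\mapsto\omega(\cdot,y)$ are continuous into $L_1$.

The geometric $\alpha$-mixing assumed in [7] implies a spectral gap, as one sees by applying the spectral theorem to the autocovariances of bounded functions. Assumption 2 asks more than [7] in that $\Theta$ is compact and the null coefficients are infinitely differentiable in $x$, as they are in the Vasicek and Cox–Ingersoll–Ross models. It asks less in that neither derivatives in $\theta$ nor a convergent estimator of $\theta$ are needed. Assumption 3 covers continuous weights and the uniform weights on rotated rectangles used in [7].

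THEOREM 1. *Under Assumptions 1–3, $K_n\to\infty$ and $\sup_\theta P_\theta(\mathcal T_n\text{ rejects})\to0$.*

To express adaptation, let $\mathcal S=\{\mathbf s^\circ+(t,t):0\le t\le t_0\}$, where $\mathbf s^\circ\in(2,\infty)^2$ and $t_0>0$ are arbitrary.

THEOREM 2. *Under Assumptions 1–3, for every $\mathcal S$, every $M>0$ and every $\lambda>1$,*

$$\lim_{n\to\infty}\ \inf_{\mathbf s\in\mathcal S}\ \inf_{P\in\mathcal D_n(\mathbf s,M,\lambda)}P(\mathcal T_n\text{ rejects})=1.$$

The next theorem shows that the exponent, the iterated logarithm and the constant in (2.4) are all optimal.

THEOREM 3. *Under Assumptions 1–3, let $\phi_n$ be any tests based on $X_1,\dots,X_{n+1}$ such that $\limsup_nE_\theta\phi_n\le\alpha$ for at least one $\theta\in\Theta$. Then for every $\mathcal S$, every $M>0$ and every $\lambda<1$,*

$$\limsup_{n\to\infty}\ \inf_{\mathbf s\in\mathcal S}\ \inf_{P\in\mathcal D_n(\mathbf s,M,\lambda)}E_P\phi_n\le\alpha.$$

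A test of asymptotic size exactly $\alpha$ follows by the power enhancement device of Fan, Liao and Yao [10]. Take any test of asymptotic size $\alpha$, such as the bootstrap test of [7] under its assumptions, and reject when either that test or $\mathcal T_n$ rejects. The combination has asymptotic size $\alpha$, is at least as powerful as the original test, and attains the boundary (2.4).

## 5. Two special cases.

When $s_0\neq s_1$, the matrices $W_\theta$ and $\mathcal I_\theta$ are scalars, and

$$\kappa=\frac{8s^2}{\pi(2s+1)(4s+1)}\int_{J_0}\frac{W_\theta(z)^{2+1/(2s)}}{\mathcal I_\theta(z)^2}\,dz. \tag{5.1}$$

5.1. *General smooth alternatives.* Suppose that $\sigma\in H^s$ and $\mu\in H^{s-1}$ on $J$, as in [12]. This corresponds to $\mathbf s=(s,s+1)$, so (5.1) applies with $\mathcal I_\theta=f_\theta$ and $W_\theta(z)=\int(\omega q_\theta)(x,z)\,dx$. For $s=3$, the order of differentiability assumed in [7], the boundary is of order $n^{-6/13}(\log\log n)^{3/13}$. The bivariate rate is $n^{-3/7}$.

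5.2. *Alternatives with a correct stationary density.* Suppose that $f=f_\vartheta$ and $\|\log(\sigma^2/\sigma_\vartheta^2)\|_{t,J}\le M$ with $t>1$. Take $s=s_1=t+1<s_0$. The boundary is then of order

$$\big(\sqrt{\log\log n}/n\big)^{(2t+2)/(4t+5)},$$

and (5.1) applies with the second diagonal entries of $W_\theta$ and $\mathcal I_\theta$. The proof of Theorem 3 does not perturb an inactive coordinate, so the boundary is exact within this subclass as well. In the Vasicek model $\mathcal I_\theta=2f_\theta\varrho^2/v$, where $\varrho$ and $v$ are the autoregression coefficient and the innovation variance of the sampled process.

**6. Conclusion.** At a fixed sampling interval, specification testing of a scalar diffusion has a univariate detection boundary, which one adaptive test attains with the exact constant. The results are asymptotic, and the thresholds in Section 3 are not tuned for small samples. We have not treated smoothness $s\le2$ or the limiting power at $\lambda=1$.

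## APPENDIX

Constants $C,c>0$ are uniform over $\theta\in\Theta$, $\mathbf s\in\mathcal S$ and $P\in\mathcal D(\mathbf s,M)$, but may depend on the template. We write $\lesssim$ for inequality up to a constant and $\preceq$ for inequality up to a power of $\log n$. The symbol $O(n^{-\infty})$ means $O(n^{-K})$ for every $K$. We do not distinguish $n$ from $n-1$ in normalizations.

Let $\mathcal H=L_2(f)$, let $r_t(x,y)$ be the symmetric kernel of $e^{tL}$ with respect to $f(y)\,dy$, and put $R_t(x)=r_t(x,\cdot)$ and $r=r_\Delta$. Then

$$p(y|x)=f(y)r(x,y),\qquad r(x,y)=\langle R_{\Delta/2}(x),R_{\Delta/2}(y)\rangle_{\mathcal H}.$$

If $w_t$ is a fixed function of three consecutive observations, the spectral gap gives, for every set $I$ of times,

$$\operatorname{Var}\Big(\sum_{t\in I}w_t\Big)\le C|I|\operatorname{Var}(w_t). \tag{A.1}$$

LEMMA A.1. *For each $i\ge0$, $\partial_t^iR_t$ is bounded in $H^s(J;\mathcal H)$, locally uniformly in $t>0$. Under $H_0$ this holds for every $s$ and every compact interval. The observations are $\beta$-mixing at a uniform geometric rate.*

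PROOF. For $u=L^ie^{tL}v$, the spectral theorem gives $\int fu^2+\int ku'^2\lesssim\|v\|_{\mathcal H}^2$. Hence $\sup_J|u|\lesssim\|v\|_{\mathcal H}$, that is, $\partial_t^iR_t(x)$ is bounded in $\mathcal H$ for $x\in J$. Put $Q=kR_t'$, so that

$$Q'=f\,\partial_tR_t,\qquad R_t'=Q/k.$$

Since $Q'$ and $\int_JQ/k$ are bounded, so is $Q$. Thus $R_t\in H^2$, and likewise for its time derivatives. As $f\in H^s$ and $1/k\in H^{s-1}$, iterating the two equations proves the bound. It also shows that $Q\in H^s$.

A function $u$ vanishing on $J$ satisfies $\operatorname{Var}_f(u)\ge\|u\|^2_{\mathcal H}\int_Jf$. So the stationary process avoids $J$ up to time $t$ with probability at most $\exp(-\gamma t\int_Jf)$. For $x\in J$ and $t\ge1$ we also have $\|R_t(x)-1\|_{\mathcal H}\lesssim e^{-\gamma t}$. The strong Markov property at the hitting time of $J$ gives the mixing bound. □

We use the parabolic Harnack inequality [18] for the null kernels, whose equation has divergence form in the variable $\int^xf$. It states that, for a compact interval $J'$, an integer $K$ and all small $\eta>0$,

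$$r_t(x',y)\le Cr_{t'}(x,y) \tag{A.2}$$

whenever $x,x'\in J'$, $|x-x'|\le\sqrt\eta$, $t\ge\eta$ and $\eta/2\le t'-t\le K\eta$. The constant does not depend on $\eta$ or $y$.

LEMMA A.2. *Under $H_0$, for every compact $J'$ and every $K$ there is a function $b$ with $\|b\|_{\mathcal H}\le C$ such that, for $x\in J'$ and small $\eta$,*

$$\sup_{|x'-x|\le\sqrt\eta}|\partial_xr(x',y)|\le C\eta^{-1/2}\{r(x,y)+\eta^Kb(y)\}. \tag{A.3}$$

*All moments of $A_\theta(x,\cdot)$ under $p_\theta(\cdot|x)$ are bounded for $x\in J'$, and its mean is zero. The function $\partial_xr(x,\cdot)$ vanishes identically on no interval. Finally, $\mathcal I_\theta$, $W_\theta$ and $\kappa^\varepsilon$ are continuous in all their arguments, $\mathcal I_\theta$ is positive definite, and $\kappa>0$.*

PROOF. Consider $r_t(x',y)$ as a function of $((t-\Delta)/\eta,(x'-x)/\sqrt\eta)\in[-2,0]\times[-1,1]$. It differs from its Taylor polynomial of degree $2K$ by at most $\eta^Kb(y)$ in $C^1$, where $\|b\|_{\mathcal H}\le C$ by Lemma A.1 and Sobolev embedding. By (A.2), the polynomial is bounded by $C\{r(x,y)+\eta^Kb(y)\}$ on $[-2,-1]\times[-1,1]$. Equivalence of norms on polynomials of fixed degree gives (A.3).

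It follows that $|A_\theta(x,\cdot)|>2C\eta^{-1/2}$ has conditional probability at most $\eta^K\int bf$. This gives the moment bounds. The mean is $\partial_x\langle R_\Delta(x),1\rangle=0$.

Suppose that $\partial_xr(x,\cdot)=0$ on an interval. Take a nonzero cutoff $w$ supported in that interval on one side of $x$, say the right. The analytic function $t\mapsto\partial_xe^{tL}w(x)$ has all its derivatives zero at $\Delta$, because each $L^iw$ is supported in the interval. It therefore vanishes identically, and $u=(1-L)^{-1}w$ satisfies $u'(x)=0$. To the left of $\operatorname{supp}w$, however, $u$ is a positive multiple of the Laplace transform of a hitting time. So $u$ is nondecreasing there and $(ku')'=fu>0$. This forces $u'(x)>0$, a contradiction.

The positivity statements follow. By Assumption 2(ii) and the bounds on higher derivatives, $A_\theta$ is jointly continuous. The moment bounds, Scheffé's lemma and Assumption 3 give the remaining continuity. □

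We need two coupling results. By Berbee's lemma [3], $K$ blocks of observations separated by gaps of length $t$ can be replaced by independent copies outside an event of probability $K\beta(t)$. Zhai [21, Theorem 1.1] proved the following. The normalized sum of $K$ i.i.d. centered vectors in $\mathbb R^d$, of norm at most $b$, is within $5\sqrt d\,b(1+\log K)/\sqrt K$ of the Gaussian law with the same covariance, in quadratic Wasserstein distance.

LEMMA A.3. *Let $V_t$ be a vector function of three consecutive observations, of dimension at most $n^{0.245}$, with $|V_t|^2\le n^{0.246}$. On an enlarged probability space there is $\zeta\sim N(0,\bar\Sigma)$ such that, with probability $1-O(n^{-c})$,*

$$\Big|n^{-1/2}\sum_t(V_t-EV_t)-\zeta\Big|\le n^{-c},\qquad\text{where }\ \bar\Sigma=\sum_{t\in\mathbb Z}\Big(1-\frac{|t|}{\lfloor n^{1/4}\rfloor}\Big)_+\operatorname{Cov}(V_0,V_t).$$

PROOF. Use blocks of length $\lfloor n^{1/4}\rfloor$ separated by gaps of length $\lceil\log^2n\rceil$. By (A.1), the omitted terms contribute a mean square $\preceq n^{0.246-0.25}$. Make the blocks independent by Berbee's lemma. There are about $n^{3/4}$ normalized block sums, each with covariance $\bar\Sigma$ and norm at most $2n^{0.248}$. Zhai's bound is thus $\preceq n^{0.1225+0.248-0.375}$. Correcting the normalization for the gaps costs $\preceq n^{0.123-0.25}$. Markov's inequality completes the proof. □

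LEMMA A.4. *Fix a template, let $h$ be one of its bandwidths, and put $v=n(EV_t)^T\mathbf B\,EV_t$ and $\Sigma_0=EV_tV_t^T$.*

(i) *Under $H_0$, $T(h)$ exceeds its threshold with probability $O((\log n)^{-1-1/m})$.*

(ii) *It exceeds its threshold with probability tending to one if, for a fixed $\delta>0$,*

$$v\ge2(1+\delta)(1+1/m)\max(1,\|\Sigma_0\|)\,\|\mathbf B\|_F\sqrt{\log\log n}.$$

PROOF. Both $|V_t|^2$ and the dimension are $O(1/h)$. Also $\|\mathbf B\|\le C$, $\|\mathbf B\|_F\asymp h^{-1/2}$ and, by Bessel's inequality, $\|\Sigma_0\|\le C$. By (A.1), $E\|\hat\Sigma-\Sigma_0\|_F^2\lesssim(nh^2)^{-1}$.

For $t\ge1$, let $\Gamma_t(x,x')$ be the density of $(X_0,X_t)$ multiplied by $E(Z_0Z_t^T|X_0=x,X_t=x')$. By the Markov property it depends on $x$ only through $f(x)$, $\psi(x,\cdot)$, $R_\Delta(x)$ and, when $t=1$, $r(x,x')$ and $\psi(x',x)$. Lemma A.1 shows that $\Gamma_t$ and $\partial_x\Gamma_t$ are bounded on $J^2$, uniformly in $t$. All frequencies used are at least $n^{1/m}$, so integration by parts and Bessel's inequality give $\|EV_0V_t^T\|_F\lesssim n^{-1/m}$. Likewise $|EV_t|\lesssim n^{-1/m}$. Use these bounds for $t\le\log^2n$ and the spectral gap for larger $t$. We obtain $\|\bar\Sigma-\Sigma_0\|_F\lesssim n^{-c}$.

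By Lemma A.3, with probability $1-O(\log^{-2}n)$ the numerator of (3.1) equals

$$(\sqrt nEV_t+\zeta)^T\mathbf B(\sqrt nEV_t+\zeta)-\operatorname{tr}(\mathbf B\bar\Sigma)+O\{n^{-c}(\|\mathbf B\|_F+\sqrt v)\}.$$

The Gaussian part has mean $v$ and variance $O(\|\mathbf B\|_F^2+v)$, which proves (ii).

Under $H_0$, smoothness gives $|EV_t|=O(n^{-\infty})$. The inequality of Laurent and Massart [17, Lemma 1] gives

$$P\big\{\zeta^T\mathbf B\zeta-\operatorname{tr}(\mathbf B\bar\Sigma)>2\|\bar\Sigma\|(\|\mathbf B\|_F\sqrt x+\|\mathbf B\|x)\big\}\le e^{-x}.$$

Taking $x=(1+1/m)\log\log n$ proves (i). □

PROOF OF THEOREM 1. It suffices to show that each fixed template has vanishing size.

Split the pairs into $\lceil\log^2n\rceil$ arithmetic progressions and couple each progression to an i.i.d. sample. The usual bound for a bivariate empirical distribution function gives

$$E\|\hat F-F\|_\infty\lesssim n^{-1/2}\log n. \tag{A.4}$$

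In Step 2, couple the two averages to independent ones. Their covariance matrices have norm $O(1/n)$ by (A.1) and Bessel's inequality. After this coupling,

$$ET_{jj'}=|EV_t^{jj'}|^2,\qquad\operatorname{Var}T_{jj'}\lesssim n^{-1}|EV_t^{jj'}|^2+n^{-2}2^{j+j'}. \tag{A.5}$$

Both (A.4) and (A.5) hold throughout $\mathcal D(\mathbf s,M)$.

Under $H_0$, (A.4) handles Step 1. The tested means in Step 2 are $O(n^{-\infty})$, so each of its $O(\log^2n)$ statistics rejects with probability $O(\log^{-4}n)$. Step 3 uses $O(\log n)$ bandwidths, and Lemma A.4(i) applies. □

We turn to the structure of the alternatives. Identify $J$ with a circle, and let $\Pi_j$, $j\ge0$, be smooth dyadic Fourier multipliers summing to the identity. Choose cutoffs $\chi^{(1)},\chi^{(2)}$ supported in $\operatorname{int}J$, with $\chi^{(1)}=1$ near $\operatorname{supp}\chi$ and $\chi^{(2)}=1$ near $\operatorname{supp}\chi^{(1)}$. With $\vartheta$ as in (2.2), put, for $j\ge1$,

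$$w_0=\chi^{(2)}\log(f/f_\vartheta),\quad w_1=\chi^{(2)}\log(k_\vartheta/k),\qquad g_j=\Pi_jw_0,\quad G_j=\partial^{-1}\Pi_jw_1.$$

Unlabeled norms of functions are $L_2$-norms.

LEMMA A.5. *For $R=R_{\Delta/2}$ or $R=R_\Delta$,*

$$\|\Pi_j(\chi fR)-\chi f(g_jR+G_jR')\|\lesssim2^{-j(s+1/8)}.$$

PROOF. We use a simple form of Bony's paralinearization [4]. Let $u$ be Hilbert space valued and bounded in $H^\tau$, $\tau\ge1$. Let $\Phi$ be smooth, with derivatives bounded on bounded sets. Then

$$\|\Pi_j\Phi(u)-\Phi'(u)\Pi_ju\|\lesssim2^{-j(\tau+1/8)}. \tag{A.6}$$

To see this, split $u=u^-+u^+$ at frequency $2^{j(1-1/(4\tau))}$. Then $\|u^+\|\lesssim2^{-j(\tau-1/4)}$ and $\|u^+\|_\infty\lesssim2^{-3j/8}$. Hence $\Phi(u)=\Phi(u^-)+\Phi'(u^-)u^+$ up to the error allowed in (A.6). By Bernstein's inequality, $\Pi_j\Phi(u^-)$ is smaller than every power of $2^{-j}$. Since $\Phi'(u^-)$ is bounded in $C^{1/2}$, its commutator with $\Pi_j$ has norm $O(2^{-j/2})$. Finally $\Pi_ju^+=\Pi_ju$ for large $j$, and $\|\Phi'(u^-)-\Phi'(u)\|_\infty\lesssim2^{-3j/8}$. This proves (A.6).

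Apply (A.6) with $\tau=s-1$ to

$$(\chi^{(1)}R)'=(\chi^{(1)})'R+(\chi^{(1)}/k_\vartheta)\,e^{w_1}\,\chi^{(2)}Q.$$

As $R,Q\in H^s$, we get $\Pi_j(\chi^{(1)}R)'=\chi^{(1)}R'\,\Pi_jw_1+O(2^{-j(s-7/8)})$. Now apply $\partial^{-1}$, smoothly localized to frequencies of order $2^j$. Its commutator with $\chi^{(1)}R'\in C^{1/2}$ has norm $O(2^{-3j/2})$. Therefore

$$\Pi_j(\chi^{(1)}R)=\chi^{(1)}R'G_j+O(2^{-j(s+1/8)}).$$

The lemma follows from (A.6) with $\tau=s$, applied to $\chi fR=(\chi f_\vartheta)e^{w_0}\chi^{(1)}R$. □

Put $N=n^{2/(4s+1)}$, so that $N^{-2s}=\sqrt N/n=o(\rho_n^2)$. For $\beta>0$ let

$$H=\sum_{2^j>N^{1-\beta}}\Pi_j,\qquad g=Hw_0,\qquad G=\partial^{-1}Hw_1.$$

For small $\beta$, an inactive coordinate of $(g,G)$ has norm $o(N^{-s})$. Let $e$ be the vector of active coordinates. Fix an admissible $m_1$ with $6/m_1<1/(8s+2)$ throughout $\mathcal S$. The next lemma is the reduction to univariate functions.

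LEMMA A.6. *Let $\mathbf s=\mathbf s_n\in\mathcal S$, $P=P_n\in\mathcal D(\mathbf s,M)$ and $\theta=\theta_n$ satisfy*

$$\|F-F_\theta\|_\infty\le2n^{-1/2}\log^2n,\qquad|EV_t^{jj'}|^2\le2^{1+(j+j')/2}n^{-1}\log^2n \tag{A.7}$$

*for all $(j,j')$ tested in Step 2 with $m=m_1$. If $\beta$ is small enough, then*

$$d_\theta(P)\le\Big\{\int e^TW_\theta e+o(1)\int_{J_0}|e|^2\Big\}^{1/2}+o(N^{-s}).$$

PROOF. The functions $q-q_\theta$ and $f-f_\theta$ are bounded in $H^s$ with $s>2$, and their primitives are small by (A.7). Interpolation gives

$$\|f-f_\theta\|_{C^1(J)}+\|r-r_\theta\|_{C^1(J^2)}\lesssim n^{-c}. \tag{A.8}$$

Let $U=\chi fR_{\Delta/2}$, so that $\chi(x)\chi(y)q(x,y)=\langle U(x),U(y)\rangle$. Put $D=(\chi\otimes\chi)(q-q_\theta)$ and $D_{jj'}=(\Pi_j\otimes\Pi_{j'})D$. By integration by parts and (A.7), the low frequency coefficients of $D$ that are not tested in Step 2 have total square $\preceq n^{6/m_1-1}\le N^{1/4}/n$. Together with (A.7) and Lemma A.1, this gives for all $j,j'$

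$$\|D_{jj'}\|^2\preceq\frac{2^{(j+j')/2}+N^{1/4}}n,\qquad\|D_{jj'}\|^2\lesssim2^{-2s(j+j')}. \tag{A.9}$$

Summing the smaller of the two bounds yields $\|D\|\preceq N^{-s}$. The statistics $T_{j0}$ give in the same way $\|\chi(f-f_\theta)\|\preceq N^{-s}$ and $\|(1-H)\chi(f-f_\theta)\|=o(N^{-s})$.

Pair the expansion in Lemma A.5 with $1\in\mathcal H$ and with $U(y)$. Up to errors $O(2^{-j(s+1/8)})$,

$$\Pi_j\{\chi(f-f_\theta)\}=\chi fg_j,\qquad\Pi_j^xD=(\chi f)(x)(\chi f)(y)\{g_j(x)r+G_j(x)\partial_xr\}. \tag{A.10}$$

By Lemma A.2 and (A.8), $\int\chi^2(y)\{\partial_xr(x,y)\}^2dy$ is bounded below on $J$. The first relation in (A.10) therefore bounds $\|\chi g_j\|$, and the second then bounds $\|\chi G_j\|$. Returning to Lemma A.5, we obtain

$$\|\Pi_jU\|\preceq N^{-s}+2^{-j(s+1/8)}. \tag{A.11}$$

Consider a block with $2^{j'}\le2^j\le N^{1-\beta}$. If $2^{j'}\le N^{\beta/2}$, the first bound in (A.9) gives $\|D_{jj'}\|\lesssim N^{-s-c}$. Otherwise (A.11) gives

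$$\|D_{jj'}\|\preceq2^{-js}N^{-s}+N^{-\beta/16}2^{-s(j+j')}.$$

Combining this with the first bound in (A.9) again gives $\|D_{jj'}\|\lesssim N^{-s-c}$, because

$$\min\{2^{(j+j')/2}/n,\ N^{-\beta/8}2^{-2s(j+j')}\}\le N^{-2s-\beta/(32s+8)}.$$

Hence $\|(1-H_x)(1-H_y)D\|=o(N^{-s})$. Also $\|H_xH_yD\|\lesssim N^{-2s(1-\beta)}$. It follows that $D=H_xD+H_yD+o(N^{-s})$.

Sum (A.10) over $2^j>N^{1-\beta}$ and use (A.8). The errors are $O(N^{-(1-\beta)(s+1/8)}+n^{-c}N^{-(1-\beta)s})$, which is $o(N^{-s})$ for small $\beta$. Thus on $J_0$ and $J_0^2$, up to $o(N^{-s})$,

$$f-f_\theta=f_\theta g,\qquad q-q_\theta=q_\theta\{g(x)+\Lambda_e\},\qquad p-p_\theta=p_\theta\Lambda_e.$$

Finally,

$$\iint\omega q_\theta\Lambda_e^2=\int e^TW_\theta e+2\iint\omega q_\theta\,G(x)A_\theta(x,y)\{g(y)+G(y)A_\theta(y,x)\}, \tag{A.12}$$

with an inactive coordinate set to zero. Approximate the kernels of the last term in $L_2$ by smooth kernels supported in $J_0^2$. Since $e$ contains only high frequencies, that term is $o(1)\int_{J_0}|e|^2+O(n^{-\infty})$. □

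PROOF OF THEOREM 2. Suppose that the power stays bounded away from one along some sequence $P_n\in\mathcal D_n(\mathbf s_n,M,\lambda)$. Every fixed template is eventually used. By (A.4), (A.5) and Chebyshev's inequality, (A.7) must therefore hold for large $n$ and some $\theta_n$. Pass to a subsequence along which $\theta_n$ and $\mathbf s_n$ converge. Write $\mathcal I$, $W$ and $\kappa^\varepsilon$ for the limiting quantities, and $s$ for the smaller coordinate of $\mathbf s_n$.

We choose a template with the true active set. First take $\varepsilon$ such that $\kappa^\varepsilon<\lambda^4\kappa$. Next take $m$ large. Then take the template parameters $(\bar\theta,\bar s)$ close to the limit of $(\theta_n,s)$, with $\bar s$ below the limit of $s$. Denote by $o_m(1)$ a quantity whose absolute value has an upper limit in $n$ that can be made arbitrarily small by the last two choices. Choose a bandwidth of the template with $h_n/(1+1/m)\le h\le h_n$. This is possible because $2/(4s+1)<2/9<0.24$. Riemann sums give

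$$h\|\mathbf B\|_F^2=\kappa^\varepsilon+o_m(1). \tag{A.13}$$

For a smooth compactly supported $w$, the function $\langle R_\Delta(\cdot),w\rangle$ converges in $C^1(J)$ to its null counterpart. This follows from (A.7), (A.8) and Lemma A.1 by interpolation. The convergence is uniform over $w=\psi(x',\cdot)$ and $w=\psi^2(x',\cdot)$, $x'\in J$. Given $X_t$, the variables $X_{t-1}$ and $X_{t+1}$ are independent with the same law. Lemma A.2 now yields, uniformly on $J$,

$$f(x)E(Z_tZ_t^T|X_t=x)=\mathcal I(x)+o_m(1).$$

Since $\sum\chi_\nu^2\le1$, the Cauchy–Schwarz inequality gives $\|\Sigma_0\|\le1+o_m(1)$.

Next put $y(x)=\chi(x)f(x)E(Z_t|X_t=x)$. Its possible coordinates are $\chi f$ and $2\langle\chi fR_\Delta,\psi(x,\cdot)\rangle$. By Lemma A.5, (A.6) and the same convergence,

$$Hy=\chi\tilde{\mathcal I}e+o(N^{-s}) \tag{A.14}$$

for a matrix function $\tilde{\mathcal I}=\mathcal I+o_m(1)$.

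Write $[u]_{\nu l}=\int\varphi_{\nu l}u$, and let $H(\xi)\in[0,1]$ be the symbol of $H$. We have

$$\sum_{\nu,l}\big|[Hy]_{\nu l}-H(\xi_l)[y]_{\nu l}\big|^2=o(N^{-2s}),\qquad\sum_{\nu,l}\xi_l^{2s}|[e]_{\nu l}|^2\le M^2+o(1). \tag{A.15}$$

Indeed, multiplication by a cutoff acts on Fourier coefficients through a kernel that decays rapidly in $\xi-\xi'$. With $\langle\xi\rangle=1+|\xi|$ and $\tau\ge1$,

$$|H(\xi)-H(\xi')|\lesssim N^{-(1-\beta)(s+1)}\langle\xi-\xi'\rangle^{s+1}\langle\xi'\rangle^s,\qquad\big||\xi|^\tau-|\xi'|^\tau\big|\lesssim\langle\xi-\xi'\rangle^\tau\langle\xi'\rangle^{\tau-1}.$$

By Schur's test, the first inequality gives the first part of (A.15). The second shows that a cutoff commutes with $|\partial|^\tau$ up to an operator of order $\tau-1$. Applied to $\chi^{(2)}$ and the extensions in (2.2), this gives $\||\partial|^se\|\le M+o(1)$. Applied to the $\chi_\nu$, together with $\|e\|_{H^{s-1}}=o(1)$, it gives the second part of (A.15).

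The blocks of $\mathbf B$ are positive semidefinite, so multiplying $[y]_{\nu l}$ by $H(\xi_l)$ can only decrease $v$. Their norms are bounded uniformly in $m$. At the template parameters, in the positive semidefinite order,

$$\mathcal I_{\bar\theta}^{1/2}a^\varepsilon\mathcal I_{\bar\theta}^{1/2}\ge W_{\bar\theta}+(\varepsilon-|\xi|^{2\bar s})\mathrm{Id},$$

and $|\xi|^{2\bar s}\le|\xi|^{2s}+1-\bar s/s$. Hence (A.14), (A.15) and Parseval's identity on each $I_\nu$ give

$$\{\sqrt{v/n}+o(N^{-s})\}^2\ge\int e^TWe+\{\varepsilon-o_m(1)\}\sum_\nu\|\chi_\nu e\|^2-\{M^2+o(1)\}h^{2s}.$$

For large $m$, the term containing $\varepsilon$ absorbs the $o(1)$ term in Lemma A.6 and the difference between $W$ and $W_{\theta_n}$. Since $d_{\theta_n}(P_n)\ge\lambda\rho_n$, we obtain from (2.4)

$$v\ge\{\lambda^2-o(1)\}\,4sM^2nh_n^{2s}=2\{\lambda^2-o(1)\}\sqrt{\kappa\log\log n/h_n}.$$

By (A.13) and the choice of $\varepsilon$, Lemma A.4(ii) applies when $m$ is large. The power therefore tends to one, a contradiction. □

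For the lower bound we fix $\theta$ and omit it from the notation. Let $n^{-2/9}\le h\le n^{-c}$. Let $e=(g,G)^T$ be smooth and supported in $J_0$, with $\int gf=0$ and

$$\|\partial^ie\|_\infty\preceq h^{s-i}\quad(0\le i\le s+2),\qquad\sup_x\Big|\int^xfe\Big|\preceq h^{s+1}. \tag{A.16}$$

Put $\Psi(x)=x+G(x)$. Let $\tilde P$ be the diffusion with $\tilde f=f(1+g)$ and $\tilde k=(k\circ\Psi)/\Psi'$, and let $\tilde r$ be its symmetric kernel.

LEMMA A.7. (i) *$\tilde r-r-G(x)\partial_xr-G(y)\partial_yr$ has norm $\preceq h^{s+1}$ in $L_2(f\otimes f)$.*

(ii) *For every $\delta>0$, $(|\tilde r-r|-n^\delta h^sr)_+$ has norm $O(n^{-\infty})$ in $L_1(f\otimes f)$.*

PROOF. The image of the perturbed process under $\Psi$ has the null coefficient $k$, a stationary density $\bar f$ and a kernel $\bar r_t$. Moreover $\tilde r(x,y)=\bar r(\Psi(x),\Psi(y))$. The function

$$b_1(z)=\int^z(\bar f-f)=\int^{\Psi^{-1}(z)}f(1+g)-\int^zf$$

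is supported in $J_0$. As $s>2$, (A.16) gives $\|b_1+fG\|_\infty\preceq h^{s+1}$. Hence $\|b_1\|_\infty\preceq h^s$, and its primitive $b_2$ satisfies $\|b_2\|_\infty\preceq h^{s+1}$.

(i) Let $\mathcal R_\alpha$ and $\bar{\mathcal R}_\alpha$ be the symmetric resolvent kernels, with $\alpha$ on a fixed sectorial contour around $(-\infty,0]$. The resolvent identity and two integrations by parts give

$$\begin{aligned}(\bar{\mathcal R}_\alpha-\mathcal R_\alpha)(x,y)&=-\alpha\int(\bar f-f)(z)\,\bar{\mathcal R}_\alpha(x,z)\mathcal R_\alpha(z,y)\,dz\\&=-\alpha\int b_2(z)\,\partial_z\big[\chi(z)\,\partial_z\{\bar{\mathcal R}_\alpha(x,z)\mathcal R_\alpha(z,y)\}\big]\,dz.\end{aligned}$$

Both resolvents map $\mathcal H$ boundedly into $H^2(J)$. So both kernels and their first derivatives in $z\in J$ are bounded in $\mathcal H$. Second derivatives are eliminated by the equation $\partial_z(k\partial_z\mathcal R_\alpha)=\alpha f\mathcal R_\alpha-\delta_y$, with $\delta_y$ the Dirac mass, and its analogue for $\bar{\mathcal R}_\alpha$. The Dirac masses contribute terms such as $(b_2\chi/k)(x)\mathcal R_\alpha(x,y)$. Every term has $L_2(f\otimes f)$-norm at most $C(1+|\alpha|)^2\|b_2\|_\infty$. Integration against $\alpha^ie^{\alpha t}$ along the contour yields

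$$\|\partial_t^i(\bar r_t-r_t)\|_{L_2(f\otimes f)}\preceq h^{s+1},\qquad\Delta/2\le t\le\Delta,\quad i\ge0. \tag{A.17}$$

By Lemma A.1, the first-order Taylor expansion of $r(\Psi(x),\Psi(y))$ has a remainder of norm $\preceq h^{2s}$. This proves (i).

(ii) We may take $\delta$ small. Let $X(\cdot)$ be the stationary null process, and let $\tau$ be the inverse of $t\mapsto\int_0^t(\bar f/f)(X(u))\,du$. Then $X\circ\tau$ has kernel $\bar r_t$. With $E_t=\int_0^t(\bar r_u-r_u)\,du$, a change of variable gives, for bounded $w$,

$$\iint wE_t\,f\otimes f=E\int_t^{\tau(t)}w(X(0),X(u))\,du. \tag{A.18}$$

A primitive of $b_1/k$ is mapped by $L$ to $\bar f/f-1$. Itô's formula and the exponential martingale inequality therefore give $\sup_{t\le\Delta}|\tau(t)-t|\le n^\delta h^s$, outside an event of probability $O(n^{-\infty})$. In all cases $\tau(t)\le2t$.

Let $\eta=n^{-\delta}$ and $t=\Delta-i\eta$, $1\le i\le K$. We have $\tau(t)=t$ unless $J_0$ is hit by time $t$. In that case $J$ is hit by time $t-2\eta$, again up to probability $O(n^{-\infty})$. Apply the strong Markov property at the hitting time of $J$, and then (A.2). For $|u-t|\le n^\delta h^s$, it follows that the density of $(X(0),X(u))$ on the event that $J$ is hit by time $t-2\eta$ is at most $Cq$. Thus (A.18) gives

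$$|E_{\Delta-i\eta}|\le Cn^\delta h^sr+O(n^{-\infty}),$$

where the remainder is measured in $L_1(f\otimes f)$.

By Lagrange interpolation and (A.17), there are constants $c_i$ such that

$$\bar r-r=\partial_tE_t|_{t=\Delta}=\eta^{-1}\sum_{i=1}^Kc_iE_{\Delta-i\eta}+O(\eta^{K-1})$$

in the same norm. Since $K$ and $\delta$ are arbitrary, (ii) holds for $\bar r$. Composition with $\Psi$ changes $L_1(f\otimes f)$-norms by a bounded factor. Finally, (A.3) applied in each variable gives the same estimate for $r(\Psi(x),\Psi(y))-r(x,y)$. □

PROOF OF THEOREM 3. Use the $\theta$ of the statement and fix $\lambda_1\in(\lambda^2,1)$. Take $K=\lfloor(\log n)^{\lambda_1}\rfloor$ equally spaced points of $\mathcal S$. Let $h_i$, $a_i$ and $\kappa_i$ be the corresponding values of $h_n$, $a$ and $\kappa$. The ratios of successive $h_i$ tend to infinity. After shortening $\mathcal S$ we may assume that $h_j\ge h_i^2$ for all $i,j$.

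*The prior.* Divide $J_0$ into $m$ disjoint equal cells $I_\nu$. Define $\varphi_{\nu l}$ as in Step 3, now with cutoffs supported in these cells and satisfying $\int\chi_\nu^2\ge(1-1/m)|I_\nu|$. Below, $o_m(1)$ tends to zero as first $n\to\infty$ and then $m\to\infty$.

Choose $i$ uniformly at random. For $1/m\le h_i\xi_l\le C$, where $a_i$ vanishes beyond $C$, draw independently

$$\mathbf c_{\nu l}\sim N\Big(0,\ \frac{v_i}n\,\mathcal I^{-1/2}(z_\nu)\,a_i(z_\nu,h_i\xi_l)\,\mathcal I^{-1/2}(z_\nu)\Big),\qquad v_i=2\lambda_1\sqrt{h_i\log\log n/\kappa_i}.$$

Set all other coefficients to zero. The index sets of different scales are disjoint. Let the active coordinates of $e$ be $\sum\mathbf c_{\nu l}\varphi_{\nu l}$, and let an inactive coordinate be zero. To ensure $\int gf=0$, subtract from each basis function in the first coordinate a multiple of a fixed cutoff supported in $J_0$. These multiples are $O(n^{-\infty})$ and affect none of the estimates.

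Drop the index $i$ for the moment. By (2.4),

$$\frac v{nh}\cdot\frac\kappa{4s}=\lambda_1M^2h^{2s}. \tag{A.19}$$

So $\partial^je(x)$ has variance $O(h^{2s-2j})$, and $\int^xfe$ has variance $O(h^{2s+2})$. Gaussian tail bounds on a polynomially fine grid give (A.16) with probability tending to one.

*The prior concentrates on the alternative.* Replacing $|\xi|^{2s}$ by $u|\xi|^{2s}$ in the definition of $a$ multiplies $\kappa$ by $u^{-1/(2s)}$. Differentiation at $u=1$ gives the first of the identities

$$\frac1{2\pi}\iint|\xi|^{2s}\operatorname{tr}(a\mathcal I^{-1})=\frac\kappa{4s},\qquad\frac1{2\pi}\iint\operatorname{tr}(a\mathcal I^{-1/2}W\mathcal I^{-1/2})=\frac{(4s+1)\kappa}{4s}.$$

The second follows because the difference of the left sides is $\kappa$. By (A.19) and Riemann sums,

$$\|e\|_{H^s}^2\le\{\lambda_1+o_m(1)\}M^2,\qquad\int e^TWe=\{\lambda_1+o_m(1)\}\rho_n^2 \tag{A.20}$$

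in expectation. Each of these Gaussian quadratic forms has variance $O(h)$ times its squared mean, so (A.20) also holds in probability.

By (A.16) and interpolation, $\log(1+g)-g$ is $o(1)$ in $H^s$, and $\log(k/\tilde k)-G'$ is $o(1)$ in $H^{s-1}$. Since $\tilde f/f$ and $\tilde k/k$ tend to one uniformly, $\tilde P$ has spectral gap at least $\gamma$. Thus $\tilde P\in\mathcal D(\mathbf s,M)$ with prior probability tending to one, provided $m$ is large.

By Lemma A.7(i), $\tilde p-p=p\Lambda_e+o(\rho_n)$ in $L_2(S)$. By (A.12) and (A.20), $d_\theta^2(\tilde P)=\{\lambda_1+o_m(1)\}\rho_n^2$ in probability. We must also separate $\tilde P$ from the other null laws. For every $\delta>0$, all the $p_{\theta'}$ lie within $1/n$ on $J^2$ of a space of polynomials of dimension at most $n^\delta$. In the Hilbert norm of (2.1), the projection of $p\Lambda_e$ onto this space has mean square $O(n^\delta v/n)$, which is $o(\rho_n^2)$ for small $\delta$. So replacing $p$ by $p_{\theta'}$ reduces the distance in this norm by at most $o_P(\rho_n)$, uniformly in $\theta'$.

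For $\theta'$ near $\theta$, the weight in (2.1) and the value of $\rho_n$ change by factors close to one. For all other $\theta'$, $d_{\theta'}(\tilde P)$ is bounded away from zero by Assumption 2(iii). Hence $\tilde P\in\mathcal D_n(\mathbf s,M,\lambda)$ with prior probability tending to one. We call $\mathbf c$ *good* when this and (A.16) hold.

*Expansion of the likelihood.* Write $\Lambda_e=\mathbf c^T\boldsymbol\Lambda$, where $\boldsymbol\Lambda$ collects the coordinates of all scales and has dimension $O(n^{2/9})$. Put

$$\Sigma=E_\theta\boldsymbol\Lambda\boldsymbol\Lambda^T,\qquad Y=n^{-1/2}\sum_t\boldsymbol\Lambda(X_t,X_{t+1}).$$

The function $A$ has conditional mean zero and $R_\Delta$ is smooth. Integration by parts therefore gives $\|E_\theta(\boldsymbol\Lambda|X_t)\|_{L_2(f)}=O(n^{-\infty})$ and $\mathbf c^T\Sigma\mathbf c=\int e^T\mathcal Ie+O(n^{-\infty})|\mathbf c|^2$. In particular,

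$$\Sigma\le\Sigma':=\{1+o_m(1)\}\operatorname{diag}\big(\mathcal I(z_\nu)\big)_{\nu,l}. \tag{A.21}$$

Fix a good $\mathbf c$ and a small $\delta>0$, and let $\ell=\tilde p/p-1$. By Lemmas A.2 and A.7, there is a set $\mathcal G$ of pairs whose complement has probability $O(n^{-\infty})$ under both $P_\theta$ and $\tilde P$, and on which

$$|\ell|+|\Lambda_e|\le n^\delta h^s,\qquad|\boldsymbol\Lambda|^2\le n^{2/9+\delta}.$$

Moreover $E_\theta|\ell-\Lambda_e|\preceq h^{s+1}$ and $E_\theta\ell=E_\theta\Lambda_e=0$. It follows that

$$E_\theta\{(\ell-\Lambda_e)^21_{\mathcal G}\}+E_\theta\{|\ell^2-\Lambda_e^2|1_{\mathcal G}\}\preceq n^\delta h^{2s+1}. \tag{A.22}$$

Let $w=\{\log(1+\ell)-\Lambda_e\}1_{\mathcal G}$. On $\mathcal G$ we have $\tilde q/q=1+O(n^\delta h^s)$. Taylor's formula and (A.22) give

$$|\tilde Ew+\tfrac12\mathbf c^T\Sigma\mathbf c|+\tilde Ew^2\preceq n^{4\delta}h^{2s+1}.$$

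Since $nh^{2s+1}\preceq h^{1/2}$, (A.1) yields, uniformly over good $\mathbf c$,

$$\log\frac{d\tilde P}{dP_\theta}(X_1,\dots,X_{n+1})=\sqrt n\,\mathbf c^TY-\frac n2\mathbf c^T\Sigma\mathbf c+o_{\tilde P}(1). \tag{A.23}$$

Now apply Lemma A.3 under $\tilde P$ to $V_t=(\boldsymbol\Lambda1_{\mathcal G})(X_t,X_{t+1})$. Using $\tilde q/q=\{1+g(x)\}(1+\ell)$, $\|\Sigma\|\le C$ and (A.22), we get

$$\sqrt n\,|\tilde EV_t-\Sigma\mathbf c|\preceq n^{1/2+\delta}h^{s+1/2}\le n^{-c}.$$

Also $\|\tilde EV_tV_t^T-\Sigma\|\lesssim n^\delta h^s$, and $\|\tilde E(u^TV_t|X_t)\|_{L_2(\tilde f)}\lesssim n^\delta h^s$ for every unit vector $u$. By the spectral gap, $\|\bar\Sigma-\Sigma\|\lesssim n^\delta h^s\le n^{\delta-4/9}$. Since $\|\bar\Sigma^{1/2}-\Sigma^{1/2}\|\le\|\bar\Sigma-\Sigma\|^{1/2}$ and the dimension is $O(n^{2/9})$, there is a coupling under which, with probability tending to one,

$$|Y-Y^\circ|\le n^{-c},\qquad Y^\circ\sim N(\sqrt n\,\Sigma\mathbf c,\Sigma). \tag{A.24}$$

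*The Gaussian experiment.* First replace $\Sigma$ by $\Sigma'$ in the law of $Y^\circ$. The likelihood ratios of the $K$ scales, each integrated over its Gaussian prior, are then independent under $\mathbf c=0$. Let $u_j$ run over the eigenvalues of the matrices $\{1+o_m(1)\}v_ia_i(z_\nu,h_i\xi_l)$, with the factor from (A.21). Under the $i$th mixture, the $i$th log-likelihood ratio has mean

$$\tfrac12\sum_j\{u_j-\log(1+u_j)\}\le\tfrac14\sum_ju_j^2=\{\lambda_1^2+o_m(1)\}\log\log n$$

and variance $\frac12\sum u_j^2$. Fix $\lambda_2\in(\lambda_1^2,\lambda_1)$, take $m$ large, and set each likelihood ratio to zero where it exceeds $(\log n)^{\lambda_2}$. Under $\mathbf c=0$, the truncated ratios have mean $1-o(1)$ and second moment at most $(\log n)^{\lambda_2}=o(K)$. Their average therefore tends to one in $L_1$. So the total variation distance between the full mixture and the null law tends to zero.

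By (A.21), the experiment with $\Sigma$ is obtained from the one with $\Sigma'$ by multiplying by $\Sigma\Sigma'^{-1}$ and adding independent Gaussian noise. The same conclusion therefore holds for $\Sigma$. Let $\mathcal L=K^{-1}\sum_i\mathcal L_i$, where $\mathcal L_i(y)$ is the mean of $\exp(\sqrt n\,\mathbf c^Ty-n\mathbf c^T\Sigma\mathbf c/2)$ under the $i$th prior. We have shown that $\mathcal L(Y^\circ)\to1$ in probability under the mixture.

*Return to the diffusion.* Up to an additive constant, $\log\mathcal L_i(y)$ is a quadratic form in the coordinates $y_i$ of scale $i$, with a matrix of norm $O(v_i)$. Since $h_j\ge h_i^2$, we have $E|Y_i^\circ|^2\preceq h_i^{-1}$ under the mixture. Hence $\max_iv_i|Y_i^\circ|\preceq1$ with probability tending to one. By (A.24), $\mathcal L(Y)/\mathcal L(Y^\circ)\to1$. Thus $\mathcal L(Y)\to1$ in probability under the mixture of the good diffusions.

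Let $\Pi$ denote the prior. For every $\delta>0$, (A.23) now gives

$$\int_{\text{good}}\tilde E\phi_n\,d\Pi\le e^\delta E_\theta\big[\phi_n\,\mathcal L(Y)1\{\mathcal L(Y)\le e^\delta\}\big]+o(1)\le e^{2\delta}\alpha+o(1).$$

The good set has prior probability tending to one, and each of its elements defines a law in $\mathcal D_n(\mathbf s,M,\lambda)$ for some $\mathbf s\in\mathcal S$. Letting $\delta\to0$ completes the proof. □
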